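\documentclass[a4paper,twoside]{article}

\usepackage{amsmath, latexsym, amsfonts, amssymb, amsthm}
\usepackage[english]{babel}
\usepackage{titlesec}

\numberwithin{equation}{section}

\def \N {\mathbb{N}}
\def \P {\mathbb{P}}
\def \E {\mathbb{E}}
\def \T {\mathcal{T}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}

\titleformat{\section}{\normalfont\scshape\center}{\thesection}{1em}{}
\titleformat{\subsection}{\normalfont\scshape}{\thesubsection}{1em}{}
\titleformat{\subsubsection}{\normalfont\scshape}{\thesubsubsection}{1em}{}

\begin{document}
\title{Front Velocity, Directed Polymers and Tilings of the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Cortines' theorem on the limiting speed of the Brunet--Derrida system of $N$ particles when the largest jump has probability of order $N^{-1-r}$. The speed is read from the ground state energy of a directed polymer. We show that it suffices to study polymers of fixed length, whose ground state energy is, with high probability, the minimal cost of a tiling of an interval. One argument covers the two-state distribution, the lattice distributions and the general ones, for which the original proof is a sketch. It also shows that the critical correction found on the lattice is not valid for all distributions.
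\end{abstract}

\section{Introduction}

Consider a sequence of planes, indexed by $t=0,1,2,\ldots$, with $N$ sites each. An edge leads from each site $j$ of plane $t-1$ to each site $i$ of plane $t$, and carries a weight $\xi_{j,i}(t)$. The weights are independent and have a common integrable law $\xi$, which may depend on $N$. A directed polymer is a path that crosses the planes in order, and at zero temperature it follows a path of maximal weight. The best weights $X_i(t)$ of the paths ending at the sites of plane $t$ satisfy
\begin{equation}\label{eq:X}
X_i(t)=\max_{1\leq j\leq N}\big\{X_j(t-1)+\xi_{j,i}(t)\big\}\,.
\end{equation}
Brunet and Derrida \cite{BD} study (\ref{eq:X}) as a system of $N$ particles that travel along the line as a front.

\begin{defi}[Front Speed]
The speed of the system (\ref{eq:X}) is
\begin{equation}\label{eq:speed}
v_N:=\lim_{t\to\infty}\frac1t\max_{1\leq i\leq N}X_i(t)\,.
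\end{equation}
\end{defi}
This limit exists a.s.\ and is not random \cite[Section 2]{CQR}. The initial positions change the maximum by a bounded amount, so we take $X_i(0)=0$.

The behavior of $v_N$ for large $N$ is known for several fixed laws. The Gumbel law is solved exactly in \cite{BD}. Comets, Quastel and Ram\'irez \cite{CQR} study its perturbations, as well as laws with an isolated atom at the top of the support. Comets and Cortines \cite{CC} treat the Weibull domain of attraction.

We are concerned with the percolation distribution of Cook and Derrida \cite{CD}, whose top atom vanishes as $N$ grows:
\begin{equation}\label{eq:two}
\P(\xi=0)=1-\P(\xi=-1)\sim\rho/N^{1+r}\,,\qquad \rho>0\,,\ r\geq0\,.
\end{equation}
They observed that the number of paths with $t$ edges and zero weight starting in a given plane is of order $N^{1-tr}$, and deduced a formula for the limiting speed heuristically. Cortines \cite{Cor} proved this formula when $1/r$ is not an integer, and corrected it in the critical case, where $1/r$ is an integer.

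\begin{teo}[Cortines]\label{teo:two}
For the law (\ref{eq:two}) with $r>0$,
$$
\lim_{N\to\infty}v_N=\left\{
\begin{array}{lcl}
-\big(1+\lfloor 1/r\rfloor\big)^{-1}, &\text{if}& 1/r\notin\N\,,\\[2pt]
-\big(1+1/r-e^{-\rho^{1/r}}\big)^{-1}, &\text{if}& 1/r\in\N\,.
\end{array}\right.
$$
For $r=0$ the limit is $0$.
\end{teo}

The general result of \cite{Cor} allows further values below the two atoms. Fix $\lambda_1<\lambda_0$ and an integrable probability distribution $\vartheta$ on $]-\infty,\lambda_1[\,$, and let
\begin{equation}\label{eq:gen}
\xi=p_0(N)\,\delta_{\lambda_0}+p_1(N)\,\delta_{\lambda_1}+q_2(N)\,\vartheta\,,\qquad p_0(N)\sim\rho/N^{1+r}\,,
\end{equation}
where $\rho,r>0$ and $p_0+p_1+q_2=1$.

\begin{teo}[Cortines]\label{teo:gen}
For the law (\ref{eq:gen}) with $q_2(N)\to\theta\in[0,1[\,$,
$$
\lim_{N\to\infty}v_N=\left\{
\begin{array}{lcl}
\lambda_0-(\lambda_0-\lambda_1)\big(1+\lfloor 1/r\rfloor\big)^{-1}, &\text{if}& 1/r\notin\N\,,\\[2pt]
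\lambda_0-(\lambda_0-\lambda_1)\big(1+1/r-1/g(\theta)\big)^{-1}, &\text{if}& 1/r\in\N\,.
\end{array}\right.
$$
Here $g:[0,1[\,\to[1,\infty[$ is a non-increasing function, determined by $\rho$, $r$, $\lambda_0$, $\lambda_1$ and $\vartheta$. When $1/r\notin\N$, the convergence of $q_2$ may be replaced by the condition that $q_2/(1-p_0)\leq\theta'$ for some $\theta'<1$ and all large $N$.
\end{teo}

In \cite{Cor} this is proved for lattice distributions, that is, for $\lambda_0=0$, $\lambda_1=-1$ and $\vartheta$ carried by the integers, and the general case is sketched. For lattice distributions $g$ is also identified there, as a mean hitting time. We recover that formula under a slightly weaker hypothesis.

\begin{teo}\label{teo:g}
In Theorem \ref{teo:gen}, suppose that $1/r\in\N$ and that $\vartheta$ gives no mass to $]2\lambda_1-\lambda_0,\lambda_1[\,$. Put $a=\rho^{1/r}$. Let $(V_k)_{k\geq1}$ be the Markov chain, stopped at zero, in which $V_1$ is Poisson of mean $a$ and, given $V_k\geq1$, $V_{k+1}$ is Poisson of mean $a(1-\theta^{V_k})$. Then
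$$
g(\theta)=\E[\T]\,,\qquad\text{where}\quad \T:=\min\{k\geq1\,;\,V_k=0\}\,.
$$
\end{teo}

The proof in \cite{Cor} follows the configuration of the particles until they all occupy the same position. It requires large deviation principles, the convergence of the process observed at the jumps of the front, and the uniform integrability of the return times. We let $N\to\infty$ first, at fixed polymer length. This is allowed because two optimal paths can always be joined by one edge. What remains is a counting problem in a sparse random graph, and the only renewal argument takes place in the limiting model.

The ingredients are classical. Cutting and joining optimal paths goes back to Hammersley and Welsh \cite{HW}, and the Poisson limit in Lemma \ref{lem:runs} is a layered version of the one found by Erd\H{o}s and R\'enyi \cite{ER} for trees at their threshold. The chain $V$ and the time $\T$ are due to Cortines, but no result of \cite{Cor} is used.

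The paper is arranged in three further sections. Section \ref{sec:general} reduces the polymer to a tiling problem and proves that $v_N$ converges. Section \ref{sec:lattice} solves the tiling problem under the hypothesis of Theorem \ref{teo:g} and completes the proofs of the three theorems. Section \ref{sec:conclusion} shows that this hypothesis cannot be dropped, so that $g$ must be allowed to depend on $\vartheta$.

\section{Front speed for the general percolation distribution}\label{sec:general}

In this Section $\xi$ is given by (\ref{eq:gen}) and $\liminf_N p_1>0$. The latter holds under either hypothesis of Theorem \ref{teo:gen}. We set
$$
n:=\lceil 1/r\rceil\,,\qquad\text{so that}\quad (n-1)r<1\leq nr\,.
$$
The critical case is $nr=1$, and we then write $a=\rho^n$. An event holds with high probability (w.h.p.) if its probability tends to one as $N\to\infty$.

The \emph{energy} of an edge of weight $x$ is $(\lambda_0-x)/(\lambda_0-\lambda_1)$, and the energy of a path is the sum over its edges. The energies of the edges have law
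$$
p_0\,\delta_0+p_1\,\delta_1+q_2\,\sigma\,,
$$
where $\sigma$, the image of $\vartheta$, is a fixed law on $]1,\infty[$ with finite mean $\mu$. In particular they are stochastically dominated by $\sigma$.

Let $E_L$ be the ground state energy of the planes $1,\ldots,L$, that is, the least energy of a directed path from plane $1$ to plane $L$. It lies between $0$ and the energy of a fixed path. Hence $E_L/L$ is uniformly integrable in $L$ for fixed $N$, and $E_L$ is uniformly integrable in $N$ for fixed $L$. By the first property we may take expectations in (\ref{eq:speed}), which gives
\begin{equation}\label{eq:gammaN}
v_N=\lambda_0-(\lambda_0-\lambda_1)\gamma_N\,,\qquad \gamma_N:=\lim_{L\to\infty}\E[E_L]/L\,.
\end{equation}

\subsection{Reduction to a Fixed Length}

\begin{lem}\label{lem:glue}
For all $N$ and $L$,
$$
\frac{\E[E_L]}{L}\leq\gamma_N\leq\frac{\E[E_L]+\mu}{L}\,.
$$
\end{lem}
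\emph{Proof.} Divide $kL$ planes into $k$ blocks of $L$ planes. Every path crosses every block, so $\E[E_{kL}]\geq k\,\E[E_L]$. Conversely, choose an optimal path in each block, breaking ties by a fixed rule, and join these paths by $k-1$ edges. The edges between blocks are independent of those inside the blocks, so each joining edge has mean energy at most $\mu$. Thus $\E[E_{kL}]\leq k(\E[E_L]+\mu)$. Divide by $kL$ and let $k\to\infty$. \hfill$\Box$

\subsection{Paths of Zero Energy}

We now fix $L>n$ and let $N\to\infty$. We use two textbook facts \cite[Theorems 2.1 and 6.10]{JLR}. The first is Chernoff's bound: a binomial variable $B$ satisfies $\P(B\leq\E[B]/2)\leq e^{-\E[B]/8}$. The second is the method of moments: if the joint factorial moments of finitely many counting variables converge to those of independent Poisson variables, then so does their joint law.

A \emph{zero edge} is an edge of energy $0$. A \emph{run} is a directed path made of $n$ zero edges, so it has $n+1$ sites. The first lemma says that runs are scarce and that there are no longer paths of zero energy.

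\begin{lem}\label{lem:runs}
The following hold in the planes $1,\ldots,L$.
\begin{enumerate}
\item W.h.p., every connected component of the undirected graph of zero edges has at most $n+1$ sites. On this event, distinct runs are disjoint and no zero edge joins two of them.
\item If $nr>1$, then w.h.p.\ there is no run.
\item If $nr=1$, the numbers $R_t$ of runs starting in plane $t$, $1\leq t\leq L-n$, converge jointly in law to independent Poisson variables of mean $a$.
\end{enumerate}
\end{lem}
\emph{Proof.} A connected graph with $k$ vertices has at least $k-1$ edges. The expected number of its copies made of zero edges is therefore at most
\begin{equation}\label{eq:count}
(LN)^k\,p_0^{\,k-1}=\mathcal O\big(N^{1-(k-1)r}\big)\,.
\end{equation}
This is bounded for $k=n+1$ and tends to zero for $k\geq n+2$. A component with more than $n+1$ sites contains a tree with $n+2$ sites, so w.h.p.\ there is none. Distinct runs have distinct sets of sites, so a component containing two runs has at least $n+2$ sites. This proves the first claim. If $nr>1$, then (\ref{eq:count}) tends to zero already for $k=n+1$, which proves the second.

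Let $nr=1$, fix integers $k_t\geq0$ and put $K=\sum_t k_t$. The factorial moment $\E\big[\prod_t R_t(R_t-1)\cdots(R_t-k_t+1)\big]$ is the expected number of ordered families of distinct runs, with $k_t$ of them starting in plane $t$. The families of disjoint runs contribute
$$
(1+o(1))\,\big(N^{n+1}p_0^{\,n}\big)^K\longrightarrow a^K\,.
$$
For any other family, the union of the runs is a copy of one of finitely many graphs, and each copy comes from a bounded number of families. All components of such a graph have at least $n+1$ vertices, and one has at least $n+2$. Multiplying (\ref{eq:count}) over the components shows that these families contribute $o(1)$. The method of moments gives the third claim. \hfill$\Box$
\medskip

The second lemma says that shorter paths of zero energy are available wherever we need them.

\begin{lem}\label{lem:bridge}
W.h.p., for every interval $\{s,\ldots,s+j\}\subset\{1,\ldots,L\}$ with $0\leq j<n$, every site $x$ of plane $s-1$ and every site $y$ of plane $s+j+1$, there is a path from $x$ to $y$ whose first and last edges have energy $1$ and whose other $j$ edges have energy $0$.
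\end{lem}
\emph{Proof.} Take $N$ so large that $Np_0\leq1$, and put $b_i=(Np_1/2)(Np_0/4)^i$. For $i<n$ we have $b_i\geq b:=b_{n-1}$, and $b$ is of order $N^{1-(n-1)r}$, a positive power of $N$.

Fix $s,j,x,y$. Let $Y_i$ be the number of sites of plane $s+i$ reached from $x$ by an edge of energy $1$ followed by $i$ zero edges. Then $Y_0$ is binomial with mean $2b_0$. Given the edges up to plane $s+i$, the variable $Y_{i+1}$ is binomial with mean
$$
N\big(1-(1-p_0)^{Y_i}\big)\geq Np_0Y_i/2\,,
$$
where we used $p_0Y_i\leq1$. This mean is at least $2b_{i+1}$ when $Y_i\geq b_i$. Applying Chernoff's bound at each step, we get $\P(Y_j<b_j)\leq ne^{-b/4}$. Each of the $Y_j$ sites is joined to $y$ by an edge of energy $1$ with probability $p_1$, independently. So the required path is missing with probability at most $ne^{-b/4}+e^{-p_1b}$. A union bound over the at most $nLN^2$ choices of $s,j,x,y$ ends the proof. \hfill$\Box$

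\subsection{Ground States and Tilings}

Removing the edges of positive energy cuts a path into pieces of zero energy. By the two lemmas, only the pieces that are runs have to be remembered individually. For the others it is enough to know which planes they occupy.

\begin{defi}\label{defi:tiling}
A \emph{short tile} is a nonempty interval of at most $n$ integers. Suppose that we are also given a collection of \emph{long tiles}, each occupying an interval of $n+1$ integers, and a price for each pair of long tiles such that the second starts immediately after the first ends. An interval may carry any finite number of long tiles.

A \emph{tiling} of $\{1,\ldots,L\}$ is a sequence of tiles whose intervals partition this set, from left to right. The junction between two consecutive tiles costs the given price if both are long, and costs $1$ otherwise. The cost of a tiling is the sum of the costs of its junctions.
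\end{defi}

For the polymer, the long tiles are the runs. The price of a pair of runs is the energy of the edge from the last site of the first to the first site of the second. Let $H_L^N$ be the least cost of a tiling of $\{1,\ldots,L\}$.

\begin{prop}\label{prop:equal}
W.h.p., $E_L=H_L^N$.
\end{prop}
\emph{Proof.} We work on the events of Lemma \ref{lem:runs}(1) and Lemma \ref{lem:bridge}. Cut an optimal path at its edges of positive energy. Each piece is either a run, which we keep, or has at most $n$ sites, in which case we replace it by the interval it occupies. We obtain a tiling. The edges we cut have energy at least $1$, so no junction costs more than the corresponding edge. Hence $H_L^N\leq E_L$.

Conversely, take a tiling and build a path from left to right. On a long tile, follow the run. On a short tile, let $x$ be the last site already chosen, or any site of plane $0$ if this is the first tile. Let $y$ be the first site of the next tile if that tile is long, and any site of the plane following the short tile otherwise. Then follow the path of Lemma \ref{lem:bridge} from $x$ to $y$, with $x$ and $y$ left out. In the resulting path, all edges inside tiles have energy $0$. The edge entering a short tile has energy $1$ by the choice of $x$, and the edge from a short tile to a long one has energy $1$ by the choice of $y$. So the energy of the path is the cost of the tiling, and $E_L\leq H_L^N$. \hfill$\Box$

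\subsection{Front Speed}\label{sub:speed}

\subsubsection*{Case $1/r\notin\N$}

W.h.p.\ there are no long tiles, so that $E_L=H^N_L=\lceil L/n\rceil-1$. By uniform integrability, $\E[E_L]\to\lceil L/n\rceil-1$. Letting $N\to\infty$ and then $L\to\infty$ in Lemma \ref{lem:glue}, we obtain
\begin{equation}\label{eq:noncritical}
\lim_{N\to\infty}\gamma_N=\frac1n=\frac1{1+\lfloor1/r\rfloor}\,.
\end{equation}
The convergence of $q_2$ was not used.

\subsubsection*{Case $1/r\in\N$}

Assume that $q_2\to\theta<1$. In the \emph{Poisson model}, the numbers of long tiles starting at $t=1,2,\ldots$ are independent Poisson variables of mean $a$. Given these numbers, the prices are independent with law
$$
\nu_\theta:=(1-\theta)\,\delta_1+\theta\,\sigma\,.
$$
Let $H_L$ be the least cost of a tiling of $\{1,\ldots,L\}$ in this model.

\begin{prop}\label{prop:critical}
The following limits exist and are equal:
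$$
\gamma(\theta):=\lim_{L\to\infty}\E[H_L]/L=\lim_{N\to\infty}\gamma_N\,.
$$
Moreover, $\gamma$ is non-decreasing on $[0,1[$ and $\gamma\leq1/n$.
\end{prop}
\emph{Proof.} Fix $L$ and condition on the set of zero edges. On the event of Lemma \ref{lem:runs}(1), distinct pairs of consecutive runs are joined by distinct edges, none of which is a zero edge. The prices are then independent with law $\nu_{q_2/(1-p_0)}$, and this law tends to $\nu_\theta$ in total variation. Together with Lemma \ref{lem:runs}(3), this shows that $H_L^N$ converges in law to $H_L$. By Proposition \ref{prop:equal} and uniform integrability, $\E[E_L]\to\E[H_L]$. Lemma \ref{lem:glue} now gives
$$
\frac{\E[H_L]}{L}\leq\liminf_{N\to\infty}\gamma_N\leq\limsup_{N\to\infty}\gamma_N\leq\frac{\E[H_L]+\mu}{L}\,,
$$
and the first claim follows as $L\to\infty$.

The law $\nu_\theta$ increases stochastically with $\theta$, and $H_L$ is a non-decreasing function of the prices. Hence $\gamma$ is non-decreasing. Using short tiles only, we get $H_L\leq L/n$, so $\gamma\leq1/n$. \hfill$\Box$

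\section{Front speed for the two-state and lattice distributions}\label{sec:lattice}

\subsection{The Greedy Tiling}

In this Subsection we work in the Poisson model, under the following condition.
\medskip

{\bf Assumption (G).} The law $\nu_\theta$ gives no mass to $]1,2[\,$.
\medskip

It holds under the hypothesis of Theorem \ref{teo:g}. It also holds for every $\vartheta$ when $\theta=0$.

A \emph{chain} is a sequence of consecutive long tiles whose junctions all cost $1$. For $s\geq0$, let $\T(s)$ be the least $k\geq1$ such that no chain of $k$ tiles starts at $s+1$. To find its law, let $V_k$ be the number of long tiles that end a chain of $k$ tiles starting at $s+1$. Then $V_1$ is Poisson of mean $a$. Given $V_1,\ldots,V_k$, each long tile on the next interval of $n+1$ integers has a junction of cost $1$ with at least one of these $V_k$ tiles with probability $1-\theta^{V_k}$, independently of the others. By Poisson thinning, $V$ is the Markov chain of Theorem \ref{teo:g}, and $\T(s)$ has the law of $\T$. All the Poisson means are at most $a$, so
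\begin{equation}\label{eq:tail}
\P(\T>k)\leq(1-e^{-a})^k\qquad\text{and}\qquad\E[\T]\leq e^a\,,
\end{equation}
with equalities when $\theta=0$.

\begin{prop}\label{prop:greedy}
Under Assumption (G), $\ 1/\gamma(\theta)=n+1-1/\E[\T]$.
\end{prop}
\emph{Proof.} We tile greedily: lay a longest available chain, possibly empty, then a short tile of length $n$, and repeat. After $j$ rounds we have used $K_j$ tiles and covered $\{1,\ldots,S_j\}$, where $K_0=S_0=0$ and
$$
\T_j:=\T(S_{j-1})\,,\qquad K_j=K_{j-1}+\T_j\,,\qquad S_j=S_{j-1}+(n+1)\T_j-1\,.
$$
The event $\{\T(s)=k\}$ depends only on the long tiles that start between $s+1$ and $s+(n+1)(k-1)+1$, and on the prices between them. The latter integer is at most $s+(n+1)k-1$. So different rounds examine tiles starting in disjoint intervals, and the $\T_j$ are independent copies of $\T$.

We claim that the greedy tiling is optimal, that is,
\begin{equation}\label{eq:optimal}
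H_{S_j}=K_j-1\,,\qquad j\geq1\,.
\end{equation}
All its junctions cost $1$, so $H_{S_j}\leq K_j-1$. For the converse, take an optimal tiling of $\{1,\ldots,S_j\}$ with as few long tiles as possible. All its junctions cost $1$ as well. Indeed, any other junction would lie between two long tiles and cost at least $2$, by Assumption (G). We could then replace the second of these tiles by two short ones, of lengths $1$ and $n$, without raising the cost.

Continue this tiling to infinity with short tiles, and let $t_k$ be the right end of its $k$-th tile, with $t_0=0$. We show by induction that $t_{K_i}\leq S_i$ for all $i$. If $t_{K_{i-1}}\leq S_{i-1}$, then
$$
t_{K_i}\leq t_{K_{i-1}}+(n+1)\T_i\leq S_{i-1}+(n+1)\T_i=S_i+1\,.
$$
Equality throughout would give a chain of $\T_i$ tiles starting at $S_{i-1}+1$, contrary to the definition of $\T_i$. This completes the induction. In particular $t_{K_j}\leq S_j$, so the tiling uses at least $K_j$ tiles to cover $\{1,\ldots,S_j\}$. This proves (\ref{eq:optimal}).

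By the strong law of large numbers, $K_j/j\to\E[\T]$ and $S_j/j\to(n+1)\E[\T]-1$ a.s. Moreover, $H_L$ is non-decreasing in $L$, since deleting the last integer of a tiling makes its last tile short or removes it. Therefore (\ref{eq:optimal}) gives
$$
\lim_{L\to\infty}\frac{H_L}{L}=\frac{\E[\T]}{(n+1)\E[\T]-1}\qquad\text{a.s.}
$$
As $0\leq H_L/L\leq1$, the expectations have the same limit. \hfill$\Box$

\subsection{Front Speed}

\emph{Proof of Theorems \ref{teo:gen} and \ref{teo:g}.} The noncritical case, under either hypothesis, follows from (\ref{eq:gammaN}) and (\ref{eq:noncritical}). Let $1/r=n$ and let $\vartheta$ be arbitrary. Proposition \ref{prop:greedy} and (\ref{eq:tail}), applied with $\theta=0$, give $1/\gamma(0)=n+1-e^{-a}$. By Proposition \ref{prop:critical}, the function $n+1-1/\gamma(\theta)$ is then non-decreasing, with values in $[e^{-a},1]$. Define $g(\theta)$ as its reciprocal. Then $g$ is non-increasing, $1\leq g\leq g(0)=e^a$, and
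$$
\lim_{N\to\infty}\gamma_N=\gamma(\theta)=\big(n+1-1/g(\theta)\big)^{-1}\,.
$$
By (\ref{eq:gammaN}), this is the critical case of Theorem \ref{teo:gen}. Under the hypothesis of Theorem \ref{teo:g}, Proposition \ref{prop:greedy} applies to every $\theta$ and gives $g(\theta)=\E[\T]$. \hfill$\Box$
\medskip

\emph{Proof of Theorem \ref{teo:two}.} For $r>0$, take $\lambda_0=0$, $\lambda_1=-1$ and $q_2=0$ in Theorem \ref{teo:gen}, and recall that $g(0)=e^a$. For $r=0$, choose $r'>0$ with $1/r'\notin\N$. For large $N$ we have $\P(\xi=0)\geq N^{-1-r'}$, and raising the probability of a zero edge can only lower $\gamma_N$. Hence (\ref{eq:noncritical}) gives $0\leq\limsup_N\gamma_N\leq r'$. Since $r'$ can be arbitrarily small, $v_N=-\gamma_N\to0$. \hfill$\Box$

\section{Conclusion and the dependence on $\vartheta$}\label{sec:conclusion}

In the limit, $\vartheta$ acts only through the edges that join two runs. In the noncritical case there are no runs, and $\vartheta$ plays no role. In the critical case, such an edge can always be avoided at total cost $2$, so all energies of at least $2$ are equivalent. This is why the formula for lattice distributions does not involve $\vartheta$.

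Energies between $1$ and $2$ do matter. Take $\lambda_0=0$, $\lambda_1=-1$, $1/r\in\N$ and $0<\theta<1$. For $\vartheta=\delta_{-2}$ we have $g(\theta)=\E[\T]<e^a$, because the first inequality in (\ref{eq:tail}) is strict for $k=2$. For $\vartheta=\delta_{-1-\varepsilon}$, every price lies between $1$ and $1+\varepsilon$, so
$$
\gamma(0)\leq\gamma(\theta)\leq(1+\varepsilon)\,\gamma(0)\,,
$$
and $g(\theta)\to e^a$ as $\varepsilon\to0$. For small $\varepsilon$ the two laws therefore have different limiting speeds, although they share $\lambda_0$, $\lambda_1$, $\rho$, $r$ and $\theta$. Thus Theorem \ref{teo:gen} holds for every integrable $\vartheta$, as stated in \cite{Cor}, but its function $g$ is not always the lattice one, as the sketch in \cite[Section 4]{Cor} would suggest. In general $g$ is given by the tiling constant of Proposition \ref{prop:critical}.

\end{document}
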